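\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\cB{\mathcal B}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cO{\mathcal O}
\def\la{\lambda}
\def\La{\Lambda}
\def\bu{\mathbf u}
\def\bv{\mathbf v}
\def\bz{\mathbf z}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\newcommand{\df}[1]{{\bf #1}}

\title[Singular Values of Pencils and Spectraballs]
{Singular Values of Complex Linear Pencils\\ and Spectraballs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article determines the algebraic functions that occur as singular values of a complex linear matrix pencil $\La(x)=\sum F_jx_j$. A rotation invariant real polynomial $p(x,\bar x)$ with $p(0)=1$ divides some $\det(I-\La(x)^*\La(x))$ if and only if it is a real zero polynomial and each of its homogeneous parts satisfies the Cauchy--Schwarz inequality up to a constant. There is no restriction on the degree, the number of variables or the singularities.

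For a circular convex body with nonsingular algebraic boundary, rigid convexity and the same Cauchy--Schwarz condition hold exactly when the body has the form $\{x:\|\La(x)\|\le1\}$. This identifies, among complex normed spaces with such a unit ball, those which embed isometrically into matrices. In particular, it decides when the nonsingular first level of a circular free spectrahedron is also the first level of a free circular one.
\end{abstract}

\maketitle

\section{Introduction}

For a $g$-tuple $F=(F_1,\dots,F_g)$ of rectangular complex matrices of a common size, let
\[
 \La_F(x)=\sum_{j=1}^gF_jx_j,\qquad
 \cB_F=\{x\in\C^g:\|\La_F(x)\|\le1\}.
\]
Borrowing a term from free analysis \cite{HKMV}, call $\cB_F$ a \df{spectraball}. Bounded spectraballs are the unit balls of those complex normed spaces which embed, complex linearly and isometrically, into matrices. A spectraball is \df{circular}, meaning invariant under $x\mapsto e^{i\theta}x$. It is also a \df{spectrahedron}, that is, the solution set of a linear matrix inequality
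\[
 I-\La_A(x)-\La_A(x)^*\succeq0,
 \qquad\text{here with}\quad
 A=\begin{pmatrix}0&F\\0&0\end{pmatrix}.
\]

Evert, Helton, Klep and McCullough \cite{EHKM} showed how symmetry governs the shape of $A$ once matrices of all sizes are substituted for the $x_j$. A minimal $A$ is block superdiagonal when the resulting free spectrahedron is circular. It has just two blocks, as above, when the free spectrahedron is free circular, i.e., invariant under left multiplication by unitaries. Their motivation came from the circular domains of several complex variables \cite{BKU}. However, their proofs rest on the uniqueness of minimal pencils, which fails for subsets of $\C^g$.

This article takes up the question in $\C^g$, with no pencil given in advance: which circular convex bodies are spectraballs? The corresponding question for spectrahedra goes back to Helton and Vinnikov \cite{HV}, who proved that rigid convexity is necessary, and that it is sufficient in the plane. It is not sufficient in general \cite{OAI}. For strictly hyperbolic polynomials, Kummer \cite{Kum} found a multiple with a definite determinantal representation, and Kummer and Netzer \cite{KN} recently gave a spectrahedral description of the cone. These results yield pencils that are only \emph{real} linear. For complex linear pencils there are nonembedding theorems for particular norms, due to Gupta and Reza \cite{GR} for $\ell_1$ and to Ray \cite{Ray} for other $\ell_p$ norms. We find one general obstruction to complex linearity and prove that, at the algebraic level, it is the only one.

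\subsection{Main Results}
A \df{circular polynomial} is a real valued polynomial $p(x,\bar x)$ on $\C^g$ which is invariant under $x\mapsto e^{i\theta}x$ and has $p(0)=1$. Thus
\[
 p=1-p_1+p_2-\dots+(-1)^mp_m,\qquad p_m\ne0,
\]
where $p_j(x,w)$ is homogeneous of degree $j$ in each of $x$ and $w$. Put
\begin{equation}\label{eq:q}
 q(\la;x,w)=\la^m-p_1(x,w)\la^{m-1}+\dots+(-1)^mp_m(x,w).
\end{equation}
The polynomial $p$ is \df{real zero} if its restriction to each real line through $0$ has only real roots. Equivalently, the roots of $q(\,\cdot\,;x,\bar x)$ are the squares of numbers $\sigma_1(x)\ge\dots\ge\sigma_m(x)\ge0$. In this case $N_p=\sigma_1$ is a seminorm. Say $p$ satisfies the \df{Cauchy--Schwarz condition} if there is a constant $C$ such that
\begin{equation}\tag{CS}\label{eq:CS}
 |p_j(x,\bar y)|^2\le C\,p_j(x,\bar x)\,p_j(y,\bar y)
 \qquad(x,y\in\C^g,\ 1\le j\le m).
\end{equation}
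By Lemma \ref{lem:CS} and a theorem of Varolin \cite{Var}, for real zero $p$ this says that each $p_j$ is a quotient of squared norms of holomorphic polynomial maps. The condition is automatic if $p$ is real zero with compact zero set, since then each $p_j$ is positive off the origin.

\subsubsection{Singular values of pencils}
The first theorem says when $\sigma_1,\dots,\sigma_m$ are among the singular values of a pencil.

\begin{theorem}\label{thm:divide}
For a circular polynomial $p$ the following are equivalent.
\begin{enumerate}[label={\rm(\arabic*)}]
\item\label{it:div} There is a tuple $F$ such that $p$ divides $\det\big(I-\La_F(x)^*\La_F(x)\big)$.
\item\label{it:cond} The polynomial $p$ is real zero and satisfies \eqref{eq:CS}.
\end{enumerate}
In this case, given $\epsilon>0$, the tuple $F$ can be chosen so that
\[
 N_p(x)\le\|\La_F(x)\|\le N_p(x)+\epsilon|x|\qquad(x\in\C^g).
\]
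\end{theorem}

\begin{proof}
That \ref{it:div} implies \ref{it:cond} is shown in Subsection \ref{sec:CS}. The converse has a local part and a global part. The local part, Section \ref{sec:local}, is the heart of the matter. It uses one resolution of singularities to handle collisions among the $\sigma_j$ and a second, where \eqref{eq:CS} enters, to handle their vanishing. The global part, Section \ref{sec:global}, adapts to two block pencils the scheme of \cite{KN}, which combines Stone--Weierstrass approximation with the factorization theorem of Catlin and D'Angelo.
\end{proof}

\subsubsection{Spectraballs}
Let $\cB$ be the closed unit ball of a complex norm on $\C^g$, and suppose some nonzero real polynomial vanishes on $\partial\cB$. Such polynomials are the multiples of a single one, the \df{minimal polynomial} $p$ of $\cB$. The boundary is \df{nonsingular} if $dp\ne0$ on $\partial\cB$. No condition is placed on the rest of the zero set of $p$. Following \cite{HV}, $\cB$ is \df{rigidly convex} if $p$ has no zero in the interior of $\cB$ and is real zero. Normalized by $p(0)=1$, the polynomial $p$ is then circular and $\cB=\{N_p\le1\}$.

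\begin{theorem}\label{thm:ball}
Suppose $\cB\subseteq\C^g$ is a circular convex body with nonsingular boundary. Then $\cB$ is a spectraball if and only if it is rigidly convex and its minimal polynomial satisfies \eqref{eq:CS}.
\end{theorem}

\begin{proof}
The proof runs in parallel with that of Theorem \ref{thm:divide} and ends in Subsection \ref{sec:proofs}.
\end{proof}

Spectrahedra are rigidly convex, and by \cite[Theorem 1.1]{EHKM} the first levels of free circular free spectrahedra are the spectraballs. Hence we obtain the following.

\begin{cor}
Suppose the first level $\cB$ of a circular free spectrahedron is bounded with nonsingular boundary. Then $\cB$ is the first level of a free circular free spectrahedron if and only if its minimal polynomial satisfies \eqref{eq:CS}.
\end{cor}

Biholomorphic bounded circular domains containing $0$ are linearly equivalent \cite{BKU}. Thus Theorem \ref{thm:ball} also tells when the interior of $\cB$ is biholomorphic to the interior of a spectraball.

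\subsection{Reader's Guide}
Section \ref{sec:poly} proves the necessity of \eqref{eq:CS} and collects the consequences of hyperbolicity that are used later. In Section \ref{sec:local} the linear equations obeyed by singular vectors are solved near each point of a suitable model of the hypersurface $q=0$. Section \ref{sec:global} assembles these local solutions into a pencil. The examples of Section \ref{sec:examples} show that \eqref{eq:CS} can fail for a nonsingular circular spectrahedron, that the size of $F$ admits no bound in terms of $g$ and $\deg p$, and that nonsingularity cannot be dropped from Theorem \ref{thm:ball}.

\section{Circular Real Zero Polynomials}\label{sec:poly}

We write $f\lesssim h$ if $f\le Ch$ for a constant $C$, and $f\asymp h$ if also $h\lesssim f$. A dot denotes the bilinear pairing. For a holomorphic $f$, put $\bar f(w)=\overline{f(\bar w)}$.

Let $p$ be a circular real zero polynomial, and normalize its irreducible factors in $\C[x,w]$ to have value $1$ at $0$. The circle is connected, so it fixes each factor. On a real line through $0$ each factor has only real roots, and hence real values. Thus the factors are again circular real zero polynomials. They correspond to the monic irreducible factors of $q$.

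\subsection{The Cauchy--Schwarz Condition}\label{sec:CS}

\begin{lemma}\label{lem:CS}
Let $r(x,w)$ be bihomogeneous with $r(x,\bar x)\ge0$, and let the entries of the column $f$ be a basis for the span of the polynomials $r(\,\cdot\,,w)$. Then $|r(x,\bar y)|\lesssim|f(x)||f(y)|$. If $O\subseteq\C^g\setminus\{0\}$ is bounded with Zariski dense image in $\P^{g-1}$, then
\begin{equation}\label{eq:sup}
 |f(x)|\asymp\sup_{y\in O}|r(x,\bar y)|.
\end{equation}
In particular, $r$ satisfies the inequality in \eqref{eq:CS} if and only if $r(x,\bar x)\asymp|f(x)|^2$.
\end{lemma}

\begin{proof}
We have $r(x,\bar y)=f(y)^*Jf(x)$ with $J$ self-adjoint and invertible, and the vectors $f(y)$, $y\in O$, span. All three assertions follow.
\end{proof}

Let $\mathfrak a_j$ denote the ideal sheaf on $\P^{g-1}$ generated by the polynomials $p_j(\,\cdot\,,w)$, with $p_0=1$.

\begin{prop}\label{prop:factor}
If a circular real zero polynomial satisfies \eqref{eq:CS}, then so does each of its factors.
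\end{prop}

\begin{proof}
Choose a smooth projective $Z$, with a birational morphism to $\P^{g-1}$, on which all the $\mathfrak a_j$ become locally principal \cite{Hir}. Work near $o\in Z$, with a local lift to $\C^g$, and let $g_j$ generate $\mathfrak a_j$. By Lemma \ref{lem:CS}, $p_j(x,w)$ is $g_j(x)\bar g_j(w)$ times a holomorphic function which is positive at $(o,\bar o)$. Put $n_j=g_j/g_{j-1}$. Since $p_j(x,\bar x)\asymp\sigma_1^2\cdots\sigma_j^2$, we have $|n_j|\asymp\sigma_j$. So $n_j$ and $n_{j+1}/n_j$ are bounded, and hence holomorphic.

Let $\Omega$ be the set of $(x,y)$ near $(o,o)$ with $g_m(x)g_m(y)\ne0$; it may be taken connected. On $\Omega$ list the roots $\la_j$ of $q(\,\cdot\,;x,\bar y)$ by decreasing modulus. The Mahler measure of a polynomial of degree $m$ is comparable to its largest coefficient. Hence, uniformly in $\rho>0$,
\[
 \prod_j\max(\rho,|\la_j|)\asymp\max_j\rho^{m-j}|p_j(x,\bar y)|
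 \asymp\prod_j\max\big(\rho,|n_j(x)n_j(y)|\big).
\]
Dividing by $\rho^{m-l}$ and taking the infimum over $\rho$ determines $|\la_1\cdots\la_l|$ up to constants. It follows that $|\la_j|\asymp|n_j(x)n_j(y)|$.

Let $r=1-r_1+r_2-\cdots$ be a factor of $p$. If $n_{j+1}/n_j$ vanishes at $o$, then $|\la_{j+1}|<|\la_j|$ on $\Omega$ after shrinking. So the number of $\la_1,\dots,\la_j$ belonging to the factor $r$ is constant on $\Omega$. If it does not vanish at $o$, then $|n_{j+1}|\asymp|n_j|$. Thus there are fixed indices $j_1<j_2<\cdots$ such that the $l$-th largest root belonging to $r$ has modulus $\asymp|n_{j_l}(x)n_{j_l}(y)|$. With $G=n_{j_1}\cdots n_{j_l}$,
\[
 |r_l(x,\bar y)|\lesssim|G(x)G(y)|,\qquad r_l(x,\bar x)\asymp|G(x)|^2,
\]
the latter because the roots are positive when $y=x$. By \eqref{eq:sup}, the column $f$ attached to $r_l$ satisfies $|f(x)|^2\lesssim r_l(x,\bar x)$ near $o$. Compactness of $Z$ and Lemma \ref{lem:CS} finish the proof.
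\end{proof}

\begin{proof}[Proof that \ref{it:div} implies \ref{it:cond} in Theorem \ref{thm:divide}]
The determinant in \ref{it:div} is a circular real zero polynomial. Its $j$-th part polarizes to $\tr\big(\bigwedge^j\La_F(y)^*\bigwedge^j\La_F(x)\big)$, so it satisfies \eqref{eq:CS} with $C=1$. Apply Proposition \ref{prop:factor}.
\end{proof}

\subsection{Consequences of Hyperbolicity}
We use the following results of G\aa rding \cite{Gar}. The closed hyperbolicity cone $K$ of a hyperbolic form $f$ is convex, and
\begin{equation}\label{eq:garding}
 f(\bu+i\bv)\ne0\qquad\text{for real $\bu$ and $\bv\in\operatorname{int}K$.}
\end{equation}
By Hurwitz's theorem, for $\bv\in K$ the polynomial $s\mapsto f(\bu+s\bv)$ has only real roots or vanishes identically.

Next let $f(\tau,x)$ be holomorphic near a real point $(\tau_0,x_0)$ and real at real points. Suppose $\tau_0$ is a zero of $f(\,\cdot\,,x_0)$ of finite order $n$. Call $f$ \df{real rooted} there if, for real $x$ near $x_0$, its $n$ zeros near $\tau_0$ are real. Then $f$ vanishes to order $n$ at $(\tau_0,x_0)$ and its lowest homogeneous part $f_n$ is hyperbolic in the direction of $\tau$ \cite[Lemma 8.7.2]{Hor}. Along each real line the $n$ zeros can be chosen analytic (Rellich's theorem, see \cite{KP}). The largest root $\nu(\zeta)$ of $f_n(\,\cdot\,,\zeta)$ is the \df{slope} of $f$ at $(\tau_0,x_0)$. It is sublinear, and it is the one sided derivative of the largest of the $n$ zeros along any real curve leaving $x_0$ with velocity $\zeta$. Hence, if $f$ is a form, then
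\begin{equation}\label{eq:euler}
 \nu(\zeta+cx_0)=\nu(\zeta)+\tau_0\re c
\end{equation}
for real $c$. If $f(\tau,x)=q(\tau^2;x,\bar x)$, then \eqref{eq:euler} holds for complex $c$.

\begin{lemma}\label{lem:slope}
Let the form $f(\tau,x)$ be hyperbolic in the direction of $\tau$, with largest root $M(x)$. Let $\nu$ be its slope at a real zero $\bu=(\tau_0,x_0)$. Then $\nu\le M$. If $\nu(\zeta)=M(\zeta)$, then $f$ vanishes on the line $\bu+\R(M(\zeta),\zeta)$.
\end{lemma}

\begin{proof}
Let $\tau(s)$ be an analytic root along $x_0+s\zeta$ with $\tau(0)=\tau_0$ and $\tau'(0)=\nu(\zeta)$. Put $\phi(s)=\tau(s)-\tau_0-sM(\zeta)$. By \eqref{eq:garding}, $\im\phi(s)\le0$ when $\im s>0$. Therefore either $\phi'(0)<0$ or $\phi=0$.
\end{proof}

In the next two lemmas $q$ has the form \eqref{eq:q}, possibly with $p_m=0$, and has nonnegative roots when $w=\bar x$. Put $N=\sigma_1$. The form
\[
 h(s_1,s_2,\xi)=q(s_1s_2;\xi,\bar\xi)
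\]
on $\R^2\oplus\C^g$ is hyperbolic with respect to $(1,1,0)$. Its closed cone is
\[
 K_N=\{(s_1,s_2,\xi):s_1,s_2\ge0,\ s_1s_2\ge N(\xi)^2\}.
\]
Call $q$ \df{regular} if $N$ is a norm and $N(x)^2$ is a simple root for each $x\ne0$. The minimal polynomial of a rigidly convex body with nonsingular boundary gives a regular $q$, because no supporting hyperplane passes through $0$. The following lemma is a version of an observation of Netzer and Sanyal \cite{NS}.

\begin{lemma}\label{lem:curved}
Suppose $q$ is regular.
\begin{enumerate}[label={\rm(\arabic*)}]
\item\label{it:hess} If $x,\zeta$ are linearly independent over $\R$, then $s\mapsto N(x+s\zeta)$ has positive second derivative.
\item\label{it:line} Suppose $\bv=(s_1,s_2,\xi)\in\partial K_N$ and $\xi\ne0$. If $\bu$ is real and $h$ vanishes on $\bu+\R\bv$, then $\bu\in\R\bv$.
\end{enumerate}
\end{lemma}

\begin{proof}
The norm $N$ is real analytic off $0$. Suppose $N(x+s\zeta)=N(x)+cs+s\phi(s)$ with $\phi(0)=\phi'(0)=0$. For small complex $s\ne0$, the point
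\[
 (c,\zeta)+s^{-1}(N(x),x)+(\phi(s),0)
\]
of the complexification of $\R\oplus\C^g$ is a zero of the form $q(\tau^2;\xi,\bar\xi)$. By \eqref{eq:garding}, $\im\phi(s)\le0$ when $\im s<0$, so $\phi=0$. By analyticity the norm $N$ is then affine on the whole line, which is absurd. This proves \ref{it:hess}.

In \ref{it:line}, $h$ vanishes on the span of $\bu$ and $\bv$. Near $\bv$ its zero set is $\sqrt{s_1s_2}=N(\xi)$. The left side is concave and the right side convex, so both are affine along $\bv+s\bu$ for small $s$. By \ref{it:hess}, this forces $\bu\in\R\bv$.
\end{proof}

\begin{lemma}\label{lem:separate}
Let $N'$ be a norm. Suppose either that $N'>N$ off $0$, or that $q$ is regular and $N'=N$. If $x,y\in\C^g$ are linearly independent and $q(t_1t_2;x,\bar y)=0$, then there are $a,b>0$ and $k\in\C^g$ such that
\[
 k\cdot x=t_1a,\qquad k\cdot y=\bar t_2b,\qquad
 |k\cdot\xi|<\sqrt{ab}\,N'(\xi)\quad(\xi\ne0).
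\]
\end{lemma}

\begin{proof}
Let $W$ be the real subspace consisting of the vectors
\[
 \bv(\alpha,\beta)=\big(2\re(\alpha t_1),\,2\re(\beta t_2),\,\alpha x+\bar\beta y\big),\qquad\alpha,\beta\in\C.
\]
Suppose $\bv=\bv(\alpha,\beta)\in K_{N'}$ with $(\alpha,\beta)\ne0$. Its last component is not zero. Put $\bu=\bv(i\alpha,i\beta)$. In the complexified coordinates $(s_1,s_2;\xi,\bar\xi)$, the point $\bu+i\bv$ is $2i(\alpha t_1,\beta t_2;\alpha x,\beta\bar y)$, which is a zero of $h$. By \eqref{eq:garding}, $\bv\notin\operatorname{int}K_N$. So we are in the regular case, $\bv\in\partial K_N$, and $h$ vanishes on $\bu+\R\bv$. Lemma \ref{lem:curved} gives $i(\alpha x-\bar\beta y)=c(\alpha x+\bar\beta y)$ with $c$ real, a contradiction.

Thus $W$ meets the closed pointed cone $K_{N'}$ only at $0$. Hence some functional $as_1+bs_2-2\re(k\cdot\xi)$ vanishes on $W$ and is positive on $K_{N'}\setminus\{0\}$. Its coefficients have the required properties.
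\end{proof}

\section{Local Solutions of the Singular Vector Equations}\label{sec:local}

In this section and the next, $g\ge2$ and $p$ is an irreducible circular real zero polynomial satisfying \eqref{eq:CS}. Put $N=N_p$. We treat two cases together. In the \df{approximate case}, $N'=N+\epsilon|\cdot|$. In the \df{exact case}, $q$ is regular and $N'=N$. Let $S$ be the unit sphere of $N'$.

Let $X$ be the hypersurface $q(\la;x,w)=0$ in the total space of $\cO(1,1)$ over $\P^{g-1}\times\P^{g-1}$. It is irreducible, and it is projective because $q$ is monic. Write $y=\bar w$. We seek $F$ such that $\la$ is an eigenvalue of $\La_F(y)^*\La_F(x)$ on $X$. Suppose $\la=t_1t_2$, $\La_F(x)v=t_1u$ and $\La_F(y)^*u=t_2v$. Then $a=|u|^2$, $b=|v|^2$ and $k\cdot\xi=u^*\La_F(\xi)v$ satisfy the \df{singular vector equations}
\begin{equation}\label{eq:SV}
 k\cdot x=t_1a,\qquad k\cdot y=\bar t_2b,\qquad a,b\in\R,\ k\in\C^g.
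\end{equation}
The plan is to solve \eqref{eq:SV} first and to recover $F$ afterwards. Lemma \ref{lem:separate} supplies solutions where $x$ and $y$ are independent. The difficulty lies along the diagonal $[x]=[y]$, where the equations degenerate.

\subsection{Real Rooted Hypersurfaces}
By Hironaka's theorem \cite[Main Theorem I$^*$]{Hir}, a reduced hypersurface in a smooth variety, both defined over $\R$, is resolved by finitely many blowups defined over $\R$. Each center is smooth and lies in the singular locus of the current strict transform, whose multiplicity is constant along it. Call such a resolution \df{permissible}. Blowups were used to regularize the roots of hyperbolic polynomials by Kurdyka and Paunescu \cite{KP}. Here we need information at the complex points of the resolution as well.

\begin{prop}\label{prop:real}
Suppose that near a real point, in holomorphic coordinates $(\tau,x)$ compatible with conjugation, such a hypersurface has a reduced, real rooted equation $f$ with slope $\nu$. Let $\eta$ be any complex point above it in a permissible resolution. Then near $\eta$ there is a real analytic function $\gamma$, with real vector values, such that
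\[
 \im\tau=\gamma\cdot\im x,\qquad\gamma(\eta)\cdot\zeta\le\nu(\zeta)\quad\text{for all real }\zeta.
\]
\end{prop}

\begin{proof}
If $\psi$ is holomorphic and real at real points, then $\im\psi(x)=\Psi(x)\im x$, where $\Psi$ is real analytic and equals $\psi'$ at real points. Hence the assertion is unaffected by real changes of the coordinates $x$, and by replacing $\tau$ with $\tau-\psi(x)$. We may thus assume that the point is the origin and $f$ is a Weierstrass polynomial of degree $n$ with no term in $\tau^{n-1}$.

Induct on the number of blowups. If $n=1$, as happens when there are none, then $\tau=0$ and $\gamma=0$ works. If the origin is not on the first center, the induction hypothesis applies directly. Otherwise $f$ has order $n$ along the center, so $\partial_\tau^{n-1}f=n!\,\tau$ vanishes there. Choose coordinates $x=(x',x'')$ in which the center is $\{\tau=0,\,x'=0\}$. The coefficient of $\tau^{n-j}$ in $f$ vanishes to order at least $j$ along $x'=0$. Thus $f_n$ and $\nu$ do not depend on $x''$, and $|\tau|\lesssim|x'|$ on the hypersurface. After renumbering, $\eta$ therefore lies over the chart
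\[
 x'=x_1d,\qquad d=(1,\hat d),\qquad\tau=x_1\tau'
\]
of the first blowup, and $f_n(\tau',d)=0$ at $\eta$.

Suppose $d(\eta)$ is not real. Then $\re d$ and $\im d$ are independent. At $\eta$, the real linear functional $\im(cd)\mapsto\im(c\tau')$, $c\in\C$, is at most $\nu$, by \eqref{eq:garding} applied to $f_n$. The Hahn--Banach theorem extends it to a real $\gamma(\eta)\le\nu$ with $\gamma(\eta)\cdot d=\tau'$ at $\eta$. The two real equations $\gamma\cdot d=\tau'$ have full rank, so this solution extends real analytically. Then $\tau=\gamma\cdot x'$, and we take imaginary parts.

Suppose $d(\eta)$ is real. Then so is $\tau'(\eta)$, and the strict transform $x_1^{-n}f$ is real rooted in $\tau'$. By induction,
\[
 \im\tau'=\gamma_1\im x_1+\hat\gamma\cdot\im\hat d+\gamma''\cdot\im x''.
\]
Where $x_1=0$ and $x''=0$, the strict transform is $f_n(\tau',d)$. Hence $\hat\gamma(\eta)\cdot\hat\zeta\le\nu_d(0,\hat\zeta)$, with $\nu_d$ the slope of $f_n$ at $(\tau'(\eta),d(\eta))$. Now use
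\[
 \im\tau=\re\tau'\im x_1+\re x_1\im\tau',\qquad
 \re x_1\im\hat d=\im(x_1\hat d)-\re\hat d\,\im x_1.
\]
These give $\im\tau=\gamma\cdot\im x$ with $\gamma$ real analytic. Since $x_1(\eta)=0$, for $\zeta=(\zeta_1,\hat\zeta,\zeta'')$ we have at $\eta$
\[
 \gamma\cdot\zeta=\tau'\zeta_1+\hat\gamma\cdot(\hat\zeta-\zeta_1\hat d)
 \le\nu_d(\zeta_1,\hat\zeta)\le\nu(\zeta),
\]
by \eqref{eq:euler} and Lemma \ref{lem:slope}.
\end{proof}

\subsection{Factoring the Eigenvalue}
Where $\la$ vanishes, the factorization $\la=t_1t_2$ must be chosen with care. Condition \eqref{eq:CS} allows the vanishing of the $\sigma_j$ to be resolved by \emph{complex} blowups of $\P^{g-1}$. Below, $z$ denotes local coordinates on such a blowup and $w$ the conjugate coordinates on a second copy.

\begin{lemma}\label{lem:tower}
There is a finite sequence of blowups $Z_{l+1}\to Z_l$ along smooth centers $C_l$, starting from $Z_0=\P^{g-1}$, with the following properties. Let $e_l$ be a local equation on $Z_l$ for the sum of the total transforms of the exceptional divisors. Near each $o\in Z_l$ there is a holomorphic $G$ such that
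\begin{equation}\label{eq:cj}
 q\big(e_l(z)\bar e_l(w)\la_l;z,w\big)=G(z)\bar G(w)\sum_jc_j(z,w)\la_l^j,
\end{equation}
where the $c_j$ are holomorphic and not all zero at $(o,\bar o)$. Let $\mu$ be the least $j$ with $c_j(o,\bar o)\ne0$. On the last $Z_l$ we have $\mu=0$ at every point. If $o\in C_l$ and $C_l=\{z'=0\}$ in coordinates $z=(z',z'')$, then
\begin{equation}\label{eq:order}
 |c_j(z,w)|\lesssim(|z'||w'|)^{\mu-j}\qquad(0\le j\le\mu).
\end{equation}
\end{lemma}

\begin{proof}
On the total space of $\cL_0=\cO(1)$, with fiber coordinate $t$, consider the ideal $\sum_jt^j\mathfrak a_{m-j}$. By \cite[Main Theorem II]{Hir}, its weak transform becomes the unit ideal after finitely many blowups, each along a smooth center on which the current weak transform has constant positive order.

We show by induction that after $l$ blowups the weak transform is trivial outside an open set which is the total space of a line bundle $\cL_l$ over $Z_l$. Here $\cL_l$ is $\cO(1)$ twisted down by the divisor of $e_l$. We show also that on this set the weak transform is locally
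\[
 \sum_jt^j\mathfrak b_j,\qquad\mathfrak b_j=G^{-1}e_l^j\,\mathfrak a_{m-j},
\]
where the $\mathfrak b_j$ are ideals with no common zero. This is clear for $l=0$.

Assume it for $l$, and let $|\mathfrak b_j|$ be the norm of a set of generators. Define $c_j$ by \eqref{eq:cj}. By Lemma \ref{lem:CS},
\begin{equation}\label{eq:bj}
 |c_j(z,\bar y)|\lesssim|\mathfrak b_j(z)||\mathfrak b_j(y)|,\qquad
 |c_j(z,\bar z)|\asymp|\mathfrak b_j(z)|^2.
\end{equation}
So the $c_j$ are holomorphic and not all zero at $(o,\bar o)$. The weak transform is trivial off the zero section, so the next center is a submanifold $C_l$ of $Z_l$. If $\mu>0$, the function $\sum c_j(z,\bar z)\tau^{2j}$ is real rooted at $(0,o)$, and hence vanishes to order $2\mu$. By \eqref{eq:bj}, $\mathfrak b_j$ vanishes to order at least $\mu-j$ at $o$. Thus the weak transform has order exactly $\mu$ at $o$. In particular, $\mu=0$ at the last stage.

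If $o\in C_l$, the order is $\mu$ all along $C_l$. So $\mathfrak b_j\subseteq(z')^{\mu-j}$, and \eqref{eq:order} follows from \eqref{eq:bj}. The charts of the next blowup in which a coordinate $z_1$ of $z'$ generates the exceptional ideal make up the total space of $\cL_{l+1}$. There the weak transform has the stated form, with $z_1^{j-\mu}\mathfrak b_j$ in place of $\mathfrak b_j$. In the remaining chart it contains $\mathfrak b_\mu$, and so it is trivial.
\end{proof}

Let $X_l$ be the birational transform of $X$ in the total space of $\cL_l\boxtimes\bar\cL_l$ over $Z_l\times\bar Z_l$. Its fiber coordinate is $\la_l=\la/(e_l(z)\bar e_l(w))$, and over a neighborhood of $(o,\bar o)$ its reduced equation is $\sum c_j\la_l^j=0$. It is defined over $\R$ by way of the involution $(z,w,\la_l)\mapsto(\bar w,\bar z,\bar\la_l)$. Moreover, $X_{l+1}$ is an open subset of the blowup of $X_l$ along the ideal
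\begin{equation}\label{eq:ideal}
 (\la_l)+\mathcal I_{C_l}(z)\,\bar{\mathcal I}_{C_l}(w),
\end{equation}
namely the subset on which the second summand generates.

Fix a permissible resolution of each $X_l$. Let $U$ be the set of smooth points of $X$ at which $\la\ne0$. The centers of these resolutions, and the zeros of the ideals \eqref{eq:ideal}, lie over $X\setminus U$. Blowing up their closures embeds each $X_l$, and its resolution, as an open set in a projective variety which maps to $X$ and is isomorphic to $X$ over $U$. Resolve the closure of $U$ in the product of these varieties. The result is a smooth irreducible projective variety
\[
 Y\to X,\qquad\text{an isomorphism over }U.
\]
The open sets $O_l\subseteq Y$ lying over the $X_l$ decrease with $l$, and $O_0=Y$. The map $O_l\to X_l$ factors through the chosen resolution.

Define a divisor $D$ on $Y$ as follows. Given a prime divisor $P$, let $l$ be the largest index for which $P$ meets $O_l$, and give $P$ the coefficient $\operatorname{ord}_Pe_l(z)$. Let $t_1$ be the canonical section of $\cO(D)$ and put $t_2=\la/t_1$. Since $e_l$ divides $e_{l+1}$, comparison of orders shows that
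\[
 t_{1,l}=t_1/e_l(z)\quad\text{and}\quad t_{2,l}=t_2/\bar e_l(w)
\]
are holomorphic on $O_l$. Their product is $\la_l$. A change in the local trivialization of $\cO(D)$ multiplies the first by a holomorphic unit and divides the second by it.

\subsection{Solutions Along the Diagonal}
We continue to write $y=\bar w$ in local coordinates.

\begin{prop}\label{prop:diagonal}
Suppose $\eta\in O_l$ and $z(\eta)=y(\eta)=o$. Put $\tau_0=\sqrt{\la_l(\eta)}\ge0$, and let $\nu$ be the slope of $\sum c_j(z,\bar z)\tau^{2j}$ at $(\tau_0,o)$. Let $\delta>0$. For a suitable trivialization of $\cO(D)$ there are real analytic functions $a,b$ (real) and $\kappa$ (with values in $\C^{g-1}$) near $\eta$ such that
\begin{equation}\label{eq:diag}
 \kappa\cdot(z-y)=t_{1,l}\,a-\bar t_{2,l}\,b,
\end{equation}
and such that at $\eta$
\[
 a=b=1,\qquad t_{1,l}=t_{2,l}=\tau_0,\qquad
 \re(\kappa\cdot\zeta)\le\nu(\zeta)+\delta|\zeta|\quad(\zeta\in\C^{g-1}).
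\]
\end{prop}

\begin{proof}
The assertion does not depend on the coordinates $z$. Indeed, $\phi(z)-\phi(y)=M(z,y)(z-y)$ with $M$ holomorphic and $M(o,o)=\phi'(o)$.

First suppose $\tau_0>0$. Arrange that $t_{1,l}=t_{2,l}=\tau=\sqrt{\la_l}$ near $\eta$. The pair $(z,w)$ is a point of the complexification of $\C^{g-1}=\R^{2g-2}$, and its imaginary part is $(z-y)/2i$. Apply Proposition \ref{prop:real} to $X_l$, and write the resulting real functional as $\zeta\mapsto\re(\kappa\cdot\zeta)$. It is at most $\nu$ at $\eta$, and $2\im\tau=\im(\kappa\cdot(z-y))$. So \eqref{eq:diag} holds with
\[
 a=1+\frac{\re(\kappa\cdot(z-y))}{2\re\tau},\qquad b=2-a.
\]

Now suppose $\tau_0=0$, and use descending induction on $l$. Here $\mu\ge1$, so $l$ is not the last index. If $o\notin C_l$, then $X_{l+1}$ and $X_l$ agree near the image of $\eta$ and the induction hypothesis applies. So let $o=0\in C_l=\{z'=0\}$. By \eqref{eq:order}, $|\la_l|\lesssim|z'||y'|$ near $\eta$. Hence the second summand in \eqref{eq:ideal} generates at $\eta$; that is, $\eta\in O_{l+1}$. Also by \eqref{eq:order}, the lowest part of $\sum c_j\tau^{2j}$ is a constant multiple of $q_0(\tau^2;z',w')$. Here $q_0$ has the form \eqref{eq:q}, its roots are nonnegative when $w'=\bar z'$, and its seminorm is $\nu$. Write
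\[
 z'=z_1d,\qquad y'=y_1d',\qquad t_{1,l}=z_1t_1',\qquad t_{2,l}=\bar y_1t_2',
\]
where $z_1$ and $y_1$ are local equations of the new exceptional divisor and $t_j'=t_{j,l+1}$. The vectors $d,d'$ do not vanish, and $q_0(t_1't_2';d,\bar d')=0$ at $\eta$.

If $d$ and $d'$ are independent at $\eta$, apply Lemma \ref{lem:separate} to $q_0$ and the norm $\nu+\delta|\cdot|$. Multiplying $t_1'$ by $\sqrt{a/b}$, dividing $t_2'$ by it, and dividing $k$ by $\sqrt{ab}$, we may take $a=b=1$. The equations $k\cdot d=t_1'$ and $k\cdot d'=\bar t_2'$ have full rank, so $k$ extends to a real analytic solution near $\eta$. Then $k\cdot(z'-y')=t_{1,l}-\bar t_{2,l}$, as required.

If they are dependent, then $z$ and $y$ lift at $\eta$ to the same point of $Z_{l+1}$. We may take $d=(1,\hat d)$ and $d'=(1,\hat d')$. Let $\tau_0'=\sqrt{\la_{l+1}(\eta)}$, and let $\nu_d$ be the slope of $q_0(\tau^2;\cdot\,,\cdot)$ at $(\tau_0',d(\eta))$. For any $\delta'>0$, induction gives
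\[
 t_1'a-\bar t_2'b=\kappa_1(z_1-y_1)+\hat\kappa\cdot(\hat d-\hat d')+\kappa''\cdot(z''-y''),
\]
with $a=b=1$, $t_1'=t_2'=\tau_0'$ and $\re(\hat\kappa\cdot\hat\zeta)\le\nu_d(0,\hat\zeta)+\delta'|\hat\zeta|$ at $\eta$. The identities
\begin{align*}
 t_{1,l}\,a-\bar t_{2,l}\,b&=z_1(t_1'a-\bar t_2'b)+(z_1-y_1)\bar t_2'b,\\
 z_1(\hat d-\hat d')&=(z_1\hat d-y_1\hat d')-(z_1-y_1)\hat d'
\end{align*}
now yield \eqref{eq:diag} with $\kappa$ real analytic. Since $z_1(\eta)=0$, at $\eta$ we have
\[
 \kappa\cdot\zeta=\tau_0'\zeta_1+\hat\kappa\cdot(\hat\zeta-\zeta_1\hat d).
\]
By \eqref{eq:euler} and Lemma \ref{lem:slope}, its real part is at most $\nu(\zeta)+\delta'|\hat\zeta-\zeta_1\hat d|$. It remains to take $\delta'$ small.
\end{proof}

\subsection{Positive Solutions}
By a \df{solution} we mean a real analytic solution $(a,b,k)$ of \eqref{eq:SV} on an open subset of $Y$, in local trivializations. If the trivializations change so that $x$ is multiplied by $\phi$ and $t_1$ by $c$, then the solution becomes $(|\phi/c|^2a,\,b,\,(\bar\phi/\bar c)k)$.

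In the exact case, each $\xi\in S$ gives the point $(x,w,\la)=(\xi,\bar\xi,1)$ of $U$. Let $\eta_\xi$ be the corresponding point of $Y$. In the approximate case there are no points $\eta_\xi$. A solution is \df{positive at} $\eta$ if $a(\eta),b(\eta)>0$ and, for each $\xi\in S$, the function
\[
 \Delta_\xi=ab-|k\cdot\xi|^2
\]
is positive at $\eta$ when $\eta\ne\eta_\xi$, and has a nondegenerate minimum with value $0$ at $\eta$ when $\eta=\eta_\xi$. This property does not depend on the trivializations. It survives multiplication by a positive function.

\begin{prop}\label{prop:local}
For each $\eta\in Y$ there is a solution near $\eta$ which is positive at $\eta$.
\end{prop}

\begin{proof}
If $x$ and $y$ are independent at $\eta$, take the values given by Lemma \ref{lem:separate}, keep $a,b$ constant, and solve for $k$.

Otherwise, use affine coordinates in which the two vectors are $(1,z)$ and $(1,y)$, with $z=y=0$ at $\eta$. Given a solution of \eqref{eq:diag} with $l=0$, the formula
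\begin{equation}\label{eq:homog}
 k\cdot(1,\zeta)=t_1a+\kappa\cdot(\zeta-z)
\end{equation}
defines a solution of \eqref{eq:SV}.

Suppose $\eta$ is not of the form $\eta_\xi$. Let $\nu$ be the slope of the form $q(\tau^2;\xi,\bar\xi)$ at $(\tau_0,(1,0))$. Proposition \ref{prop:diagonal} and \eqref{eq:euler} give a solution with $a=b=1$ and $\re(k\cdot\xi)\le\nu(\xi)+\delta|\xi|$ at $\eta$. By Lemma \ref{lem:slope}, $\nu\le N$. In the exact case $\tau_0<N(1,0)$, so Lemma \ref{lem:slope} and Lemma \ref{lem:curved}\,\ref{it:line} show $\nu<N$ off $0$. In both cases $\nu<1$ on $S$. As $S$ is compact and circular, the solution is positive at $\eta$ for small $\delta$.

Finally suppose $\eta=\eta_\xi$. Choose the linear coordinates so that $\xi=(1,0)$ and the differential of $N$ at $\xi$ is the real part of the first coordinate. Near $\eta$, the pair $(z,w)$ is a coordinate system on $Y$, and $\la=\la(z,w)$ is holomorphic with $\la(z,\bar z)=N(1,z)^2$. By Lemma \ref{lem:curved}\,\ref{it:hess}, after a linear change of $z$,
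\[
 \la(z,w)=1+z\cdot w+\tfrac12Q(z,z)+\tfrac12\bar Q(w,w)+\cdots,
\]
where $Q$ is symmetric bilinear and $|Q(z,z)|\le\theta|z|^2$ for some $\theta<1$. By polarization, $|Q(z,y)|\le\frac\theta2(|z|^2+|y|^2)$. Trivialize so that $t_1=1$; then $\bar t_2=\la(y,\bar z)$. Put
\[
 b=1,\quad a=\la(z,\bar z)-\tfrac12|z-y|^2,\quad
 \kappa=\int_0^1(\partial_z\la)\big(z+s(y-z),\bar z\big)\,ds-\tfrac12(\bar z-\bar y).
\]
Then \eqref{eq:diag} holds. To first order, $\kappa=\frac12(\bar z+\bar y)+\frac12Q(z+y,\,\cdot\,)$. By \eqref{eq:homog}, $k\cdot\xi=a-\kappa\cdot z$. Thus, up to terms of order three,
\[
 \Delta_\xi=1-a+2\re(\kappa\cdot z)=\tfrac12|z|^2+\tfrac12|y|^2+\re Q(z,y),
\]
which is positive definite. Unimodular multiples of $\xi$ give the same function. At $\eta$ the functional $k$ is the first coordinate. By strict convexity it has modulus less than $1$ at all other points of $S$.
\end{proof}

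\section{From Local Solutions to Pencils}\label{sec:global}

\subsection{Set up for the Proofs of Theorems \ref{thm:divide} and \ref{thm:ball}}
Embed $Y$ in a projective space with homogeneous coordinates $\bz$. For large $r$, the line bundles
\[
 \cO_Y(r)\qquad\text{and}\qquad\cO_Y(r)\otimes\cO(1,0)\otimes\cO(-D)
\]
are very ample. Let the columns $v$ and $u$, respectively, list bases of their sections. A \df{polynomial solution} of degree $r$ is a solution on all of $Y$ of the form
\[
 a=u^*Au,\qquad b=v^*Bv,\qquad k\cdot\xi=u^*\La_K(\xi)v,
\]
with constant matrices $A=A^*$, $B=B^*$ and $K_1,\dots,K_g$. Its product with a real valued form in $(\bz,\bar\bz)$ of bidegree $(j,j)$ is a polynomial solution of degree $r+j$.

If $f$ is holomorphic and $u^*f=0$, then by polarization $u(\eta')^*f(\eta)=0$ for all $\eta,\eta'$, so $f=0$. The same holds for $v$. Hence the matrices of a polynomial solution are unique, and \eqref{eq:SV} says
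\begin{equation}\label{eq:vectors}
 \La_K(x)v=t_1Au,\qquad\La_K(y)^*u=t_2Bv.
\end{equation}
Put
\[
 L(\xi)=\begin{pmatrix}B&-\La_K(\xi)^*\\-\La_K(\xi)&A\end{pmatrix},\qquad
 \Phi=\begin{pmatrix}v&0\\0&u\end{pmatrix},\qquad
 \varphi(\eta,\alpha)=\begin{pmatrix}v(\eta)\\ \alpha u(\eta)\end{pmatrix}.
\]
For any solution, and $\alpha\in\C$, let
\[
 f_\xi(\eta,\alpha)=b-2\re(\bar\alpha\,k\cdot\xi)+a|\alpha|^2.
\]
This is linear in the solution, and for a polynomial solution it equals $\varphi^*L(\xi)\varphi$. Where $a>0$,
\begin{equation}\label{eq:square}
 f_\xi=a\,|\alpha-k\cdot\xi/a|^2+\Delta_\xi/a.
\end{equation}

At $\eta_\xi$ we have $x=c\xi$, $y=c'\xi$ and $t_1t_2=c\bar c'$. Put $\alpha_\xi=t_1/c$ and $\omega_\xi=\varphi(\eta_\xi,\alpha_\xi)$. The line $\C\omega_\xi$ depends continuously on $\xi$. By \eqref{eq:vectors},
\begin{equation}\label{eq:kernel}
 L(\xi)\omega_\xi=0
\end{equation}
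for every polynomial solution, so $f_\xi$ vanishes to second order at $(\eta_\xi,\alpha_\xi)$. By \eqref{eq:square}, the requirement on $\Delta_\xi$ at $\eta_\xi$ in the definition of positivity says that the Hessian of $f_\xi$ is positive definite there. In the approximate case put $\omega_\xi=0$.

\begin{lemma}\label{lem:algebraic}
For each $\eta\in Y$ there is a polynomial solution which is positive at $\eta$.
\end{lemma}

\begin{proof}
Choose a form $G$ with $G(\eta)\ne0$ such that the line bundles involved are trivial on the affine set $\{G\ne0\}$. There \eqref{eq:SV} is a system of real linear equations over the ring $\mathcal R$ generated by the real and imaginary parts of regular functions. This is the coordinate ring of the underlying smooth real variety, so the ring of real analytic germs at $\eta$ is flat over $\mathcal R$. Hence the solution from Proposition \ref{prop:local} is a sum $\sum\psi_j\mathbf s_j$, with real analytic real valued $\psi_j$ and solutions $\mathbf s_j$ over $\mathcal R$. Multiplication by a high power of $|G|^2$ makes each $\mathbf s_j$ a polynomial solution.

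Replace each $\psi_j$ by the constant $\psi_j(\eta)$. The value of the solution at $\eta$ does not change. If $\eta=\eta_\xi$, then by \eqref{eq:kernel} the function $f_\xi$ changes only by terms of order three. So positivity at $\eta$ is retained.
\end{proof}

Let $T(\xi,\eta)$ be the span of $\omega_\xi$, the columns of $\Phi(\eta)$ and, if $\eta=\eta_\xi$, the first derivatives of $\varphi$ at $(\eta_\xi,\alpha_\xi)$. Since $v$ embeds $Y$, the space $T(\xi,\eta)/\C\omega_\xi$ has dimension $2$ if $\eta\ne\eta_\xi$, and dimension $1+\dim Y$ if $\eta=\eta_\xi$. Thus a polynomial solution is positive at $\eta$ if and only if, for every $\xi\in S$, the form $L(\xi)$ is positive definite on $T(\xi,\eta)\cap\omega_\xi^\perp$.

\begin{lemma}\label{lem:syzygy}
If $\varphi_0\notin T(\xi_0,\eta_0)$, then there is a row $R_\xi(\bz)$ of forms of a common degree, depending continuously on $\xi\in S$, such that $R_\xi(\eta)$ annihilates $T(\xi,\eta)$ for all $(\xi,\eta)$, while $R_{\xi_0}(\eta_0)\varphi_0\ne0$.
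\end{lemma}

\begin{proof}
Regard $(\eta_\xi,\alpha_\xi)$ as a value of a free parameter $(o,\alpha)$ near $(\eta_{\xi_0},\alpha_{\xi_0})$. In the approximate case there is no parameter. Choose rows $\ell_0,\dots,\ell_n$ which depend regularly on $(o,\alpha)$ and annihilate $\varphi(o,\alpha)$. Arrange that at the base point $\ell_1,\dots,\ell_n$ give a basis for the dual of $T(\xi_0,\eta_0)/\C\omega_{\xi_0}$, while $\ell_0$ annihilates $T(\xi_0,\eta_0)$ but not $\varphi_0$.

Let $(\cO,\mathfrak m)$ be the algebraic local ring of the variables $(o,\alpha,\eta)$ at the base point. If $\eta_0\ne\eta_{\xi_0}$, put $\cM=\cO^2$. Otherwise put
\[
 \cM=\{(f_1,f_2)\in\cO^2:f_1+\alpha f_2=0\text{ when }\eta=o\}.
\]
The latter module is generated by $(\alpha,-1)$ and the pairs $(z_j(\eta)-z_j(o),0)$, where the $z_j$ are local parameters on $Y$. So in either case $\cM$ has $n$ generators, and it contains the rows $\ell_j\Phi(\eta)$.

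The rows $\ell_1\Phi,\dots,\ell_n\Phi$ are independent modulo $\mathfrak m\cM$. In the first case this is seen from their values. In the second it is seen from the value of $f_2$ and the derivatives of $f_1+\alpha f_2$ in $\eta$, all of which vanish on $\mathfrak m\cM$. By Nakayama's lemma these rows generate $\cM$, so $\ell_0\Phi=\sum_{j\ge1}c_j\ell_j\Phi$ with $c_j\in\cO$.

Clear the denominators in $\ell_0-\sum c_j\ell_j$, substitute $(\eta_\xi,\alpha_\xi)$, and multiply by a cutoff in $\xi$ equal to $1$ at $\xi_0$. The resulting row of forms satisfies $R_\xi\Phi=0$ and $R_\xi\omega_\xi=0$ on $Y$. Differentiating $R_\xi(\eta)\big(\varphi(\eta,\alpha)-\omega_\xi\big)=0$ at $(\eta_\xi,\alpha_\xi)$ shows that it annihilates every $T(\xi,\eta)$. In particular the $c_j$ vanish at the base point, and therefore $R_{\xi_0}(\eta_0)\varphi_0\ne0$.
\end{proof}

We use the following theorem of Catlin and D'Angelo \cite{CD}, see also \cite[Theorem 1]{DA}. If a self-adjoint matrix $H(\bz,\bar\bz)$ of forms of bidegree $(j,j)$ is positive definite for all $\bz\ne0$, then for all large $n$ the coefficient matrix of $|\bz|^{2n}H$ is positive definite. In particular, $|\bz|^{2n}H=E^*E$ for a matrix $E$ of holomorphic forms. Positive definiteness of the coefficient matrix is an open condition and persists as $n$ grows. So, as noted in \cite{KN}, one $n$ serves for a compact family of such $H$.

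\begin{prop}\label{prop:global}
There is a polynomial solution such that $b>0$ on $Y$ and $L(\xi)\succeq0$ for all $\xi\in S$.
\end{prop}

\begin{proof}
For a given degree, let $\Omega$ be the compact set of triples $(\xi,\eta,\varphi)$ with $\xi\in S$, $\eta\in Y$ and $\varphi$ a unit vector orthogonal to $\omega_\xi$. By Lemma \ref{lem:syzygy}, the subset $\Omega_0$ where $\varphi\in T(\xi,\eta)$ is closed. Hence the set of points at which a polynomial solution is positive is open. By Lemma \ref{lem:algebraic}, finitely many such sets, belonging to solutions $\mathbf s_j$, cover $Y$. Multiplying by powers of $|\bz|^2$, we may assume that the $\mathbf s_j$ have a common degree. Fix this degree, and let $L_j$ be the pencil of $\mathbf s_j$.

Let $\{\chi_j\}$ be a subordinate partition of unity. Then $\varphi^*\big(\sum\chi_j(\eta)L_j(\xi)\big)\varphi>0$ on $\Omega_0$. Normalize $|\bz|=1$. By the Stone--Weierstrass theorem and compactness, the inequality survives when the $\chi_j$ are replaced by suitable real valued bihomogeneous forms $\rho_j$. The subset of $\Omega$ on which it then fails is compact and misses $\Omega_0$. So there are finitely many rows $R$ from Lemma \ref{lem:syzygy}, and a large $C$, such that
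\[
 H_\xi=\sum_j\rho_jL_j(\xi)+C\sum_RR_\xi^*R_\xi
\]
is positive definite on $\omega_\xi^\perp$ at every point of $Y$. Inserting powers of $|\bz|^2$, assume all terms have the same large bidegree. On $Y$,
\[
 H_\xi\omega_\xi=0,\qquad\Phi^*H_\xi\Phi=\sum_j\rho_j\,\Phi^*L_j(\xi)\Phi.
\]

Let $\pi_\xi$ be the orthogonal projection onto $\omega_\xi^\perp$. Add $I-\pi_\xi$, homogenized by a power of $|\bz|^2$, to $H_\xi$. Then add a large multiple of $\sum|G_j|^2I$, where the $G_j$ are forms of the appropriate degree cutting out $Y$. This produces a compact family of matrices which are positive definite for all $\bz\ne0$. Factor them by the Catlin--D'Angelo theorem and compress by $\pi_\xi$. We obtain one $n$, and matrices $E_\xi$ of holomorphic forms, such that $|\bz|^{2n}H_\xi=(E_\xi\pi_\xi)^*(E_\xi\pi_\xi)$ on $Y$.

Let $L$ be the pencil of the polynomial solution $|\bz|^{2n}\sum\rho_j\mathbf s_j$, and let $\Phi'$ be the matrix $\Phi$ for its degree. The two columns of $E_\xi\pi_\xi\Phi$ consist of sections of the two line bundles of that degree. So $E_\xi\pi_\xi\Phi=M_\xi\Phi'$ for a constant matrix $M_\xi$. Thus $\Phi'^*L(\xi)\Phi'=\Phi'^*M_\xi^*M_\xi\Phi'$, and polarization gives $L(\xi)=M_\xi^*M_\xi\succeq0$. Finally $b>0$, because the first column of $\Phi$ is never a multiple of $\omega_\xi$.
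\end{proof}

\subsection{Proofs of Theorems \ref{thm:divide} and \ref{thm:ball}}\label{sec:proofs}
Take the solution of Proposition \ref{prop:global}. Then $A,B\succeq0$. With inverses taken on ranges, put
\[
 F_j=A^{-1/2}K_jB^{-1/2}.
\]
For $\xi\in S$, the inequality $L(\xi)\succeq0$ says that $\La_K(\xi)=A^{1/2}\La_F(\xi)B^{1/2}$ and $\|\La_F(\xi)\|\le1$. By \eqref{eq:vectors}, the vectors $\tilde v=B^{1/2}v$ and $\tilde u=A^{1/2}u$ satisfy
\[
 \La_F(x)\tilde v=t_1\tilde u,\qquad\La_F(y)^*\tilde u=t_2\tilde v.
\]
Since $|\tilde v|^2=b>0$, the polynomial $\det\big(\la-\La_F(\bar w)^*\La_F(x)\big)$ vanishes on $X$. It is therefore divisible by the irreducible polynomial $q$. Setting $\la=1$ shows that $p$ divides $\det(I-\La_F(x)^*\La_F(x))$. Moreover $N(x)$ is a singular value of $\La_F(x)$, so
\begin{equation}\label{eq:sandwich}
 N(x)\le\|\La_F(x)\|\le N'(x)\qquad(x\in\C^g).
\end{equation}
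If $g=1$, an irreducible $p$ is $1-c|x|^2$ with $c>0$, and the same conclusions hold with $F=\sqrt c$.

Now let $p$ be any polynomial as in Theorem \ref{thm:divide}\,\ref{it:cond}. By Proposition \ref{prop:factor}, the approximate case applies to each irreducible factor of $p$. The direct sum of the resulting tuples, repeated according to multiplicity, has all the properties asserted. Together with Subsection \ref{sec:CS}, this proves Theorem \ref{thm:divide}.

For Theorem \ref{thm:ball}, suppose first that $\cB=\cB_F$. The polynomial $\det(I-\La_F^*\La_F)$ vanishes on $\partial\cB$ and has no zero in the interior. The minimal polynomial divides it. So by Theorem \ref{thm:divide}, $\cB$ is rigidly convex and \eqref{eq:CS} holds. Conversely, assume these two conditions. Since $\partial\cB$ is connected and nonsingular, the minimal polynomial is irreducible and $q$ is regular. Thus the exact case applies, and \eqref{eq:sandwich} gives $\cB=\cB_F$.
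\hfill\qedsymbol

\section{Examples}\label{sec:examples}

\begin{example}[Sums of two Hilbert norms]\label{ex:sum}
Let $H_1,H_2$ be positive definite Hermitian forms on $\C^g$ which are not proportional, and put $N=\sqrt{H_1}+\sqrt{H_2}$. Each $\sqrt{H_j(x)}$ is the largest eigenvalue of a two block pencil $M_j(x)$. So $N(x)$ is the largest eigenvalue of $M_1(x)\otimes I+I\otimes M_2(x)$, and the unit ball of $N$ is the first level of a circular free spectrahedron with three blocks. Its minimal polynomial is
\[
 p=1-2(H_1+H_2)+(H_1-H_2)^2,
\]
which is irreducible because the discriminant $16H_1H_2$ of $q$ is not a square. The two roots of $q$ are distinct, so the boundary is nonsingular.

Put $H=H_1-H_2$. If $H$ is semidefinite, then \eqref{eq:CS} holds. If $H$ is indefinite, then some $x$ has $H(x,\bar x)=0$ but $H(x,\,\cdot\,)\ne0$, and \eqref{eq:CS} fails. Thus $(\C^g,N)$ embeds complex linearly and isometrically into matrices if and only if $H_1\le H_2$ or $H_2\le H_1$. For instance,
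\[
 N(x)=\sqrt{|x_1|^2+2|x_2|^2}+\sqrt{2|x_1|^2+|x_2|^2}
\]
is the norm of a real linear pencil, yet it is not even a singular value of a complex linear one. The same obstruction with $H_j=|x_j|^2$ recovers the theorem of \cite{GR}.
\end{example}

\begin{example}[No bound on the size]
Let $N$ be the last norm displayed, and put $N_\delta=(N^2+\delta|x|^2)^{1/2}$ for $\delta>0$. It corresponds to $q(\la-\delta\,x\cdot w;x,w)$, whose roots are distinct and positive for $w=\bar x\ne0$. By Theorem \ref{thm:ball}, $N_\delta=\|\La_F\|$ for some $F$. If the sizes of these tuples stayed bounded along a sequence $\delta\to0$, a limit of them would represent $N$. So the size in Theorem \ref{thm:ball} is unbounded already for quartics on $\C^2$.
\end{example}

\begin{example}[Singular boundaries]
By \cite{OAI} there is a form $f$ on some $\R^n$, hyperbolic with respect to $e$ and with $f(e)=1$, whose closed cone $K$ is not a spectrahedron. For $x=(x_0,x')\in\C\oplus\C^n$ put
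\[
 q(\la;x,\bar x)=f\big((\la-C|x|^2)e+\re(\bar x_0x')\big).
\]
For large $C$ all roots are positive when $x\ne0$. Hence $\cB=\{\sigma_1\le1\}$ is a rigidly convex circular body whose minimal polynomial satisfies \eqref{eq:CS}. Its slice by $x_0=C^{-1/2}$, $x'\in\R^n$ is
\[
 \{x':x'-C^{3/2}|x'|^2e\in K\},
\]
and the closed tangent cone of this slice at $0$ is $K$. The closed tangent cone of a spectrahedron with interior is again a spectrahedron: compress a strictly feasible pencil to its kernel at the point. So $\cB$ is not a spectrahedron. Thus nonsingularity cannot be omitted from Theorem \ref{thm:ball}, and $\epsilon$ cannot be taken to be $0$ in Theorem \ref{thm:divide}.
\end{example}

We do not know whether \eqref{eq:CS} suffices for a circular \emph{spectrahedron} with singular boundary to be a spectraball.

\end{document}
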